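\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\htp}{^{\sf H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Neff}{N_{\rm eff}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{\indent \bf A}

\begin{document}
\title{Massive MIMO: How many antennas does a\\ deterministic equivalent need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the uplink of a multicell MIMO system with pilot contamination and an arbitrary correlation matrix for each user terminal (UT). The base station has $N$ antennas, each cell has $K$ UTs, and the optimal linear detector is used. We give a deterministic equivalent of the rate of each UT and bound its error without taking a limit. The error is at most $C\log^3(2K)/\Neff$ whenever this quantity is small. Here $\Neff$ is a computable effective number of antennas and $C$ depends only on the number of cells. The bound is uniform in $N$, $K$, the signal-to-noise ratios and the correlation matrices, and it is optimal up to the logarithmic factor. For bounded training power and channel gains we remove that factor. As consequences, we (i) correct an earlier large-system formula for this detector, (ii) determine the number of antennas needed for a given rate up to a constant factor, and (iii) obtain a convergence rate for the single-cell detector of Hoydis, ten Brink and Debbah.
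\end{abstract}

\section{Introduction}
Large antenna arrays allow a base station (BS) to separate many user terminals (UTs) by linear processing \cite{marzetta}. The channels have to be learned from pilots, which are reused across cells and therefore contaminate each other. The resulting ergodic rates have no simple closed form. System design relies instead on \emph{deterministic equivalents}, which replace the random signal-to-interference-plus-noise ratio (SINR) by a function of the channel statistics.

Hoydis, ten Brink and Debbah \cite{htd} derived such an equivalent for a minimum-mean-square-error (MMSE) detector that uses the channel estimates of one cell. Building on \cite{wagner}, they allowed a different correlation matrix for each UT, and let the numbers $N$ of antennas and $K$ of UTs per cell grow proportionally. The optimal linear detector uses the estimates of all cells. It was analyzed for uncorrelated fading in \cite{li}. Bj\"ornson, Hoydis and Sanguinetti \cite{bhs} showed that, for fixed $K$, its rate grows without bound if the correlation matrices are asymptotically linearly independent. A formula for correlated fading and proportional growth was proposed in \cite{sbk}, but it is not asymptotically exact (Remark~\ref{rem:sbk}).

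Each of these results concerns one particular limit and comes without an error bound. When can a deterministic equivalent be trusted for a given system? The question is delicate when the signal-to-noise ratio (SNR) is high and the system is almost fully loaded. Indeed, for $N=K$ the error can be arbitrarily large, however many antennas there are. We show that a single number $\Neff$ controls the error. For uncorrelated fading with perfect channel knowledge and high SNR, it is close to $|N-K|$.

Our fixed-point equation is an instance of the matrix Dyson equation \cite{helton}. The technical contribution is a \emph{relative} error bound for it (Theorems~\ref{th:main} and~\ref{th:sharp}). Two results from random matrix theory are closest. Bandeira, Boedihardjo and van Handel \cite{bbvh} compare the mean resolvent of any Gaussian matrix with its deterministic equivalent. Their bound has the right order in $N$ when the load and the total received SNR are fixed, but it is additive and grows with a power of the SNR. Cheng and Montanari \cite{cm} prove relative bounds for identically distributed columns, with higher powers of their conditioning parameters. We borrow from \cite{cm} the idea of a martingale interpolation with an adaptive regularizer. Here the columns have different laws and are dependent within each pilot. Inserting the pilots in random order lets us handle this with only the first power of the conditioning parameter. All proofs are in the Appendix.

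\section{System model}
There are $L\ge1$ cells with $K\ge1$ single-antenna UTs each. We fix one BS and omit its index. It receives
\begin{equation}
y=\sqrt\rho\sum_{l=1}^L\sum_{k=1}^K h_{lk}x_{lk}+n\in\CC^N,
\end{equation}
where $x_{lk}\sim\CN(0,1)$, $n\sim\CN(0,I)$ and $h_{lk}\sim\CN(0,R_{lk})$ are independent. The correlation matrices $R_{lk}\succeq0$ are arbitrary. We write $\|\cdot\|$ for the spectral norm and $|\cdot|$ for the Euclidean norm. Logarithms are natural.

\subsection{Channel estimation}
The $k$th UTs of all cells share pilot $k$. As in \cite{htd}, the BS observes $y_k^\tau=\sum_lh_{lk}+\rho_\tau^{-1/2}n_k$ with independent noise $n_k\sim\CN(0,I)$. The MMSE estimates are
\begin{equation}
\hat h_{lk}=R_{lk}\Psi_ky_k^\tau,\qquad \Psi_k=\Big(\rho_\tau^{-1}I+\sum_lR_{lk}\Big)^{-1}.
\end{equation}
The value $\rho_\tau=\infty$ is allowed if these inverses exist. With $A_{lk}=R_{lk}\Psi_k^{1/2}$, the estimates belonging to pilot $k$ form the matrix
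\begin{equation}\label{eq:X}
X_k=[\hat h_{1k},\dots,\hat h_{Lk}]=[A_{1k}w_k,\dots,A_{Lk}w_k],
\end{equation}
where the $w_k\sim\CN(0,I)$ are independent. Its second moments define two positive linear maps,
\begin{equation}
\eta_k(S)=\E[X_kSX_k\htp]=\sum_{l,l'}S_{ll'}A_{lk}A_{l'k}\htp,\qquad
\eta_k^*(T)=\E[X_k\htp TX_k]=\big[\tr A_{lk}\htp TA_{l'k}\big]_{l,l'}.
\end{equation}

\subsection{Achievable rates with optimal linear detection}
Noise and estimation errors have total covariance $Z=\rho^{-1}I+\sum_{l,k}(R_{lk}-A_{lk}A_{lk}\htp)$. Treating them as worst-case noise, the best linear detector for UT $(l,k)$ achieves the rate $\E\log(1+\gamma_{lk})$, where \cite{bhs}
\begin{equation}\label{eq:sinr}
\gamma_{lk}=\hat h_{lk}\htp\Big(Z+\sum_{(l',k')\ne(l,k)}\hat h_{l'k'}\hat h_{l'k'}\htp\Big)^{-1}\hat h_{lk}.
\end{equation}

\section{Non-asymptotic analysis}
The results of this section hold for any $Z\succ0$ and any matrices $A_{lk}$ in \eqref{eq:X}. By Lemma~\ref{lem:comp}, the equations
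\begin{equation}\label{eq:mde}
T=\Big(Z+\sum_k\eta_k(S_k)\Big)^{-1},\qquad S_k=\big(I_L+\eta_k^*(T)\big)^{-1}
\end{equation}
have a unique positive definite solution, which can be found by iteration. The deterministic equivalent and its error are
\begin{equation}\label{eq:de}
\bar\gamma_{lk}=\frac1{[S_k]_{ll}}-1,\qquad Y_{lk}=\log\frac{1+\gamma_{lk}}{1+\bar\gamma_{lk}}.
\end{equation}
Thus $\E Y_{lk}$ is the error in the ergodic rate. In the terminology of \cite{tse}, $B_k=\eta_k(S_k)$ is the effective interference of pilot $k$. Define
\begin{equation}
\nu=\max_k\|T^{1/2}B_kT^{1/2}\|,\quad
\kappa_1=\|Z^{-1/2}T^{-1}Z^{-1/2}\|,\quad
\kappa_2=\max_k\|S_k^{-1}\|,\quad
\Neff=\frac1{\nu\min(\kappa_1,\kappa_2)}.
\end{equation}
Here $\nu$ is the largest share of interference plus noise that one pilot causes in any direction. The number $\kappa_1$ is the largest rise of interference plus noise over $Z$. For $L=1$, $\kappa_2$ is one plus the largest $\bar\gamma_{1k}$.

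Our first result covers all loads and SNRs.

\begin{theorem}[Arbitrary load and SNR]\label{th:main}
There is a constant $C$, depending only on $L$, with the following property. If $\omega=\log^3(2K)/\Neff\le1/C$, then for all $l,k$,
\[
|\E Y_{lk}|\le C\omega,\qquad \E Y_{lk}^4\le C\omega^2 .
\]
\end{theorem}

Our second result removes the logarithms when $\kappa_1$ is bounded. In that case $\nu$ and $1/\Neff$ have the same order.

\begin{theorem}[Bounded noise rise]\label{th:sharp}
For each $\bar\kappa\ge1$ there is a constant $C$, depending only on $L$ and $\bar\kappa$, with the following property. If $\kappa_1\le\bar\kappa$ and $\nu\log(2K)\le1/C$, then for all $l,k$,
\[
|\E Y_{lk}|\le C\nu,\qquad \E Y_{lk}^4\le C\nu^2 .
\]
\end{theorem}

The fourth moments give $Y_{lk}\to0$ almost surely along any sequence of systems for which $\omega^2$, respectively $\nu^2$, is summable.

\begin{remark}\label{rem:sbk}
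In \cite[Theorem 1]{sbk}, the matrix $T$ is computed as if all $LK$ estimates were independent. This changes the limit. Take $L=2$, $K=N$, $R_{lk}=I$ and $\rho=1/N$. Put $\phi=(2+1/\rho_\tau)^{-1}$ and $z=3-2\phi$. Then \eqref{eq:mde} gives $T=(t/N)I$ and
\[
\bar\gamma_{lk}=\frac{\phi t}{1+\phi t},\qquad \frac1t=z+\frac{2\phi}{1+2\phi t}.
\]
As $\kappa_1\le2$ and $\nu=O(1/N)$, Theorem~\ref{th:sharp} shows that $\gamma_{lk}$ converges to this value. The formula of \cite{sbk} has $1+\phi t$ in place of $1+2\phi t$, and so gives a strictly smaller value.
\end{remark}

\section{On the required number of antennas}

\subsection{Optimality of the error bounds}
Let $L=1$, $R_{1k}=I$ and $\rho_\tau=\infty$. Then $T$ is a multiple of $I$, and \eqref{eq:mde} yields
\[
\frac1{\kappa_1}=1-K\nu,\qquad \frac1{\kappa_2}=1-N\nu,\qquad (1-K\nu)(1-N\nu)=\frac\nu\rho .
\]
Hence $\Neff=1/\nu-\min(N,K)$. This exceeds $|N-K|$ at every SNR and tends to $|N-K|$ as $\rho\to\infty$. In this limit, standard Wishart laws give the error exactly. Let $\psi$ be the digamma function.

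If $K<N$, then $\gamma_{1k}/\rho$ tends to a Gamma$(N-K+1)$ variable and $\bar\gamma_{1k}/\rho\to N-K$. By monotone convergence,
\[
\E Y_{1k}\to\psi(N-K+1)-\log(N-K)\ge\frac1{4(N-K)}.
\]
If $N<K\le4N/3$, then $1/(1+\gamma_{1k})$ tends to a Beta$(K-N,N)$ variable and $1+\bar\gamma_{1k}\to K/(K-N)$. Since $1/(2n)<\log n-\psi(n)<1/n$,
\[
\E Y_{1k}\to\psi(K)-\psi(K-N)-\log\frac K{K-N}\ge\frac1{4(K-N)}.
\]
Theorem~\ref{th:main} is therefore optimal up to its logarithmic factor on both sides of full load. Taking $N=2K$ shows that the order of Theorem~\ref{th:sharp} is optimal. Finally, if $N=K$, then $\gamma_{1k}/\rho$ tends to an exponential variable, whereas $\bar\gamma_{1k}\le\sqrt{N\rho}$. The error diverges, so no bound in terms of $N$ and $K$ alone is possible.

\subsection{Antennas needed for a given rate}
For the rest of this section, fix $\rho_\tau<\infty$ and $\alpha,\beta>0$, and assume the following.
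\begin{assumption}
$\|R_{lk}\|\le\beta$ for all $l,k$.
\end{assumption}
\begin{assumption}
$\frac1K\sum_{l,k}R_{lk}\succeq\alpha I$.
\end{assumption}
A1 alone implies $\kappa_1\le1+\rho_\tau\beta$ for all $N$, $K$ and $\rho$ (Appendix~\ref{app:cor}). A2 only serves to estimate $T$ and $\nu$. Let $N_0$ be the infimum of $\|M\|_F^2/\|M\|^2$ over all $k$ and all nonzero $M\in\operatorname{span}\{R_{1k},\dots,R_{Lk}\}$. It is of order $N$ both for uncorrelated fading and for the asymptotically linearly independent matrices of \cite{bhs}. Put $K_\rho=K+1/\rho$ and
\[
d_{lk}=\min_{u\in\CC^L,\;u_l=1}\Big(|u|^2+\frac1{K_\rho}\Big\|\sum_iu_iR_{ik}\Big\|_F^2\Big).
\]

\begin{cor}[All $N$, $K$ and $\rho$]\label{cor:all}
Under A1 and A2 there is $C=C(L,\alpha,\beta,\rho_\tau)$ such that, if $\max(K,N_0)\ge C$,
\[
|\E Y_{lk}|\le\frac C{\max(K,N_0)},\qquad \big|\E\log(1+\gamma_{lk})-\log d_{lk}\big|\le C .
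\]
\end{cor}

In this range, the rate tends to infinity if and only if $d_{lk}$ does, however $K$ and $\rho$ vary with $N$. Let $ND$ be the squared Frobenius distance from $R_{lk}$ to the span of the other matrices on its pilot. Then $1+ND/K_\rho\le d_{lk}\le1+N\beta^2/K_\rho$. If $D$ is bounded below, a large rate $r$ is thus reached with $N$ of order $(K+1/\rho)\exp(r)$, and not with fewer antennas. Such distances also govern the statistics-based combiners of \cite{neumann,disc}.

\subsection{Single-cell MMSE detection}
Let the BS belong to cell $j$. The detector of \cite[Theorem 2]{htd} for UT $(j,m)$ is $(Z_0+\sum_k\hat h_{jk}\hat h_{jk}\htp)^{-1}\hat h_{jm}$, where $\lambda>0$ and
\[
Z_0=N\lambda I+\sum_{l,k}R_{lk}-\sum_kA_{jk}A_{jk}\htp .
\]
In its SINR $\gamma^{\rm S}$, the interference is averaged given the estimates of cell $j$. Put $g_{lk}=\E[h_{lk}\,|\,\hat h_{jk}]$ and $Z'=\rho^{-1}I+\sum_{l,k}\operatorname{Cov}(h_{lk}-g_{lk})$. Then
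\[
\gamma^{\rm S}=\frac{\Gamma(0)^2}{|\Gamma'(0)|},\qquad
\Gamma(s)=g_{jm}\htp\Big(Z_0+sZ'+\sum_{(l,k)\ne(j,m)}(1_{\{l=j\}}+s)\,g_{lk}g_{lk}\htp\Big)^{-1}g_{jm}.
\]
For each $s\ge0$, $\Gamma(s)$ has the form \eqref{eq:sinr} with matrices of the form \eqref{eq:X}. Let $\bar\Gamma(s)$ be its equivalent \eqref{eq:de}, and set $\bar\gamma^{\rm S}=\bar\Gamma(0)^2/|\bar\Gamma'(0)|$.

\begin{cor}[Single-cell detector]\label{cor:single}
Assume A1, A2, $\alpha\le K/N\le1/\alpha$ and $\tr R_{jm}\ge\alpha N$, and fix $\rho$ and $\lambda$. As $N\to\infty$, $\gamma^{\rm S}-\bar\gamma^{\rm S}\to0$ almost surely, and for every $\zeta>0$,
\[
\E\log(1+\gamma^{\rm S})=\log(1+\bar\gamma^{\rm S})+O(N^{-1+\zeta}).
\]
\end{cor}

\section{Conclusions}
We have bounded the error of the deterministic equivalent for optimal linear detection under pilot contamination in terms of one number, $\Neff$. The bound holds for arbitrary correlation matrices and does not require $N$, $K$ or the SNRs to scale in a particular way. Its order is optimal when the noise rise is bounded, which includes every system with bounded training power and channel gains. In general it is optimal up to $\log^3(2K)$. We have not decided whether this factor can always be removed, and we have not optimized the dependence on $L$.

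\appendices
\section{Preliminaries}
The letters $c$ and $C$ denote small and large positive constants that depend only on $L$, unless stated otherwise. We write $\pm M\preceq B$ for $-B\preceq M\preceq B$, and $\|M\|_{L^q}$ for the $L^q$ norm of $\|M\|$. We may assume $\nu>0$. Besides the Efron--Stein inequality and the equivalence of moments of Gaussian polynomials, we use three known results.

\emph{Matrix Bernstein inequality.} Let $M_k$ be independent centered Hermitian matrices with $\lambda_{\max}(M_k)\le a$. Suppose that $V=\sum_k\E M_k^2$ satisfies $\|V\|\le\sigma^2$ and $\tr V\le d\sigma^2$, with $d\ge1$. Then
\begin{equation}\label{eq:bern}
\PP\Big(\lambda_{\max}\Big(\sum_kM_k\Big)\ge t\Big)\le Cd\exp\big(-c\min(t^2/\sigma^2,t/a)\big).
\end{equation}
This is \cite[Theorem 7.7.1]{tropp} with the variance bound $V+\sigma^2yy\htp$, $|y|=1$.

\emph{Freedman's inequality} \cite{freedman}. Consider a martingale that starts at $0$, with increments bounded by $a$ and conditional variances summing to at most $\sigma^2$. Its final value exceeds $t$ in modulus with probability at most $2\exp(-t^2/(2\sigma^2+2at/3))$.

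\emph{Carbery--Wright inequality} \cite{cw}. A positive polynomial $f$ of degree at most $d$ in Gaussian variables satisfies $\PP(f\le\exp(-t)\E f)\le Cd\exp(-t/d)$. Together with Markov's inequality, this gives
\begin{equation}\label{eq:cw}
\|\log f-\log\E f\|_{L^8}\le Cd^2 .
\end{equation}

A \emph{system} consists of $Z\succ0$, $L\times L$ matrices $W_k\succ0$, and independent $X_k$ of the form \eqref{eq:X}. Define
\[
Q=\Big(Z+\sum_kX_kW_k^{-1}X_k\htp\Big)^{-1},\quad P_k=(W_k+X_k\htp Q_kX_k)^{-1},\quad
\Ic(U)=\sum_k\eta_k\big((W_k+\eta_k^*(U))^{-1}\big),
\]
where $Q_k$ is $Q$ with the $k$th term omitted. The main text is the case $W_k=I$, in which $[P_k]_{ll}=1/(1+\gamma_{lk})$. The matrix inversion lemma gives
\begin{equation}\label{eq:wood}
Q_k-Q=Q_kX_kP_kX_k\htp Q_k,\qquad QX_kW_k^{-1}=Q_kX_kP_k .
\end{equation}
As $Q_k^{1/2}X_kP_kX_k\htp Q_k^{1/2}$ is a contraction of rank at most $L$, every $F\succeq0$ satisfies
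\begin{equation}\label{eq:rank}
0\le\tr F(Q_k-Q)\le L\|F^{1/2}Q_kF^{1/2}\|.
\end{equation}

The next lemma is a matrix form of the usual argument for interference functions \cite{yates}.

\begin{lemma}[Comparison]\label{lem:comp}
The equation $T^{-1}=Z+\Ic(T)$ has a unique solution $T\succ0$. Let $U\succ0$ and $0\le\theta<1$. If $U^{-1}\preceq(1+\theta)Z+\Ic(U)$, then $U\succeq T/(1+\theta)$. If $U^{-1}\succeq(1-\theta)Z+\Ic(U)$, then $U\preceq T/(1-\theta)$.
\end{lemma}
\begin{IEEEproof}
The map $\Ic$ is decreasing. The iterates of $U\mapsto(Z+\Ic(U))^{-1}$ from $Z^{-1}$ therefore decrease. They are bounded below by $(Z+\Ic(0))^{-1}$, so they converge to a solution $T$.

For the first claim, let $a$ be maximal with $U\succeq aT$, and suppose $a<1/(1+\theta)$. Since $\Ic(aT)\preceq\Ic(T)/a$ for $a\le1$, we get $U^{-1}\preceq(1+\theta)Z+\Ic(T)/a\prec(aT)^{-1}$. This contradicts maximality. The second claim follows in the same way from $\Ic(aT)\succeq\Ic(T)/a$ for $a\ge1$. Taking $\theta=0$ gives uniqueness.
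\end{IEEEproof}

Put $S_k=(W_k+\eta_k^*(T))^{-1}$. We \emph{normalize} a system by replacing $Z$, $X_k$ and $W_k$ by $T^{1/2}ZT^{1/2}$, $T^{1/2}X_kS_k^{1/2}$ and $S_k^{1/2}W_kS_k^{1/2}$. This replaces $Q$ by $T^{-1/2}QT^{-1/2}$ and $P_k$ by $S_k^{-1/2}P_kS_k^{-1/2}$. The solution becomes $T=I$, $S_k=I$, and with $B_k=\eta_k(I)$ we have
\begin{equation}\label{eq:norm}
Z+\sum_kB_k=I,\qquad W_k+\eta_k^*(I)=I,\qquad \|B_k\|\le\nu,\qquad \tr B_k\le L .
\end{equation}
For the system of the main text we then have $\|Z^{-1}\|=\kappa_1$, $I/\kappa_2\preceq W_k\preceq I$, and $Y_{lk}=-\log u\htp P_ku$ for a deterministic unit vector $u$. Since $1-1/\kappa_1=\|\sum_kB_k\|\le K\nu$,
\begin{equation}\label{eq:nuK}
\kappa_1>2\quad\Longrightarrow\quad\nu>1/(2K).
\end{equation}
In Appendices~\ref{app:interp}--\ref{app:sharp} the system is normalized.

\begin{lemma}[Random sets of pilots]\label{lem:sets}
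Assume \eqref{eq:norm}. Let $J$ be a uniformly random set of $r$ pilots, and let $\mu\ge r/K$, $\mu>0$. Then
\[
\PP\Big(\Big\|\sum_{k\in J}B_k-\frac rK(I-Z)\Big\|>\frac\mu2\Big)\le CK^2\exp(-c\mu/\nu).
\]
Outside this event, $\sum_{k\in J}B_k\preceq\frac32\mu I$ and $Z+\sum_{k\in J}B_k\succeq(r/K-\mu/2)I$.
\end{lemma}
\begin{IEEEproof}
Select each pilot independently with probability $r/K$. Apply \eqref{eq:bern} to both signs, with $a=\nu$, $\sigma^2=\mu\nu$ and $d=KL$. Then condition on selecting exactly $r$ pilots. This event has probability at least $1/(K+1)$, because $r$ is a mode of the binomial law. The last statement follows from $0\preceq Z\preceq I$.
\end{IEEEproof}

\begin{lemma}[One pilot]\label{lem:one}
Let $X=[A_1w,\dots,A_Lw]$ have moment maps $\eta,\eta^*$, and put $B=\eta(I)$. Let $W,G\succ0$ be deterministic with
\[
I/2\preceq W+\eta^*(G)\preceq2I,\qquad \|B^{1/2}GB^{1/2}\|\le\epsilon\le c .
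\]
Put $P=(W+X\htp GX)^{-1}$ and $\Pi=(W+\eta^*(G))^{-1}$. Then:
\begin{enumerate}
\item[(a)] $\|P\|_{L^{16}}+\|P^{-1}\|_{L^{16}}\le C$, \ $\|P-\Pi\|_{L^8}\le C\sqrt\epsilon$, \ and $\|\E P-\Pi\|\le C\epsilon$.
\item[(b)] $\pm(\E[XPX\htp]-\eta(\Pi))\preceq C\epsilon B$.
\item[(c)] If $F\succeq0$ and $\|F^{1/2}GF^{1/2}\|\le\epsilon$, then $\Var\tr(FGXPX\htp G)\le C\epsilon^2\tr(FGBG)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For $\Theta\succeq0$, the entries of $X\htp\Theta X$ are Gaussian quadratic forms with variances $\|A_l\htp\Theta A_{l'}\|_F^2\le\tr(\Theta B\Theta B)$. Hence, for each fixed $q$,
\begin{equation}\label{eq:quad}
\|X\htp\Theta X-\eta^*(\Theta)\|_{L^q}\le C_q\sqrt{\tr(\Theta B\Theta B)},\qquad \|X\htp\Theta X\|_{L^q}\le C_q\tr(\Theta B).
\end{equation}
Since $\tr(GB)\le2L$, the matrix $\Omega=X\htp GX-\eta^*(G)$ has $\|\Omega\|_{L^q}\le C_q\sqrt\epsilon$. In particular, all moments of $P^{-1}$ are bounded.

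(a) Let $u=(u_1,\dots,u_{32})$ with $u_i\in\CC^L$. Then $\sum_iu_i\htp P^{-1}u_i=a+w\htp Mw$ with $a\ge0$ and $M\succeq0$, where $\|M\|\le\epsilon|u|^2$ and $a+\tr M\ge|u|^2/2$. As $\log(1+t)/t$ is decreasing,
\[
\E\exp\Big(-\sum_iu_i\htp P^{-1}u_i\Big)=\frac{\exp(-a)}{\det(I+M)}\le(1+\epsilon|u|^2)^{-1/(2\epsilon)}\le(1+c|u|^2)^{-1/(2c)}.
\]
For small $c$ this is integrable in $u$, and the integral of the left side is $\pi^{32L}\E(\det P)^{32}$. The bound on $P$ now follows from $\|P\|\le\|P^{-1}\|^{L-1}\det P$. The other two bounds follow from $\E\Omega=0$ and
\begin{equation}\label{eq:exp}
P-\Pi=-P\Omega\Pi=-\Pi\Omega\Pi+\Pi\Omega P\Omega\Pi .
\end{equation}

(b) Fix $y$ and put $\Xi=X\htp yy\htp X$, so that $y\htp XPX\htp y=\tr(P\Xi)$ and $\E\tr(\Pi\Xi)=y\htp\eta(\Pi)y$. We have
\[
|\E[\Omega_{ii'}\Xi_{ll'}]|=|\tr(A_i\htp GA_{i'}A_l\htp yy\htp A_{l'})|\le\epsilon\,y\htp By .
\]
So the term of \eqref{eq:exp} that is linear in $\Omega$ contributes at most $C\epsilon\,y\htp By$. By H\"older's inequality and \eqref{eq:quad}, so does the last term.

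(c) Put $\Theta=GFG$ and $\tau=\tr(\Theta B)$. Then $\tau\le2L\epsilon$ and $\tr(\Theta B\Theta B)\le\epsilon^2\tau$. By (a) and \eqref{eq:quad}, $\tr(PX\htp\Theta X)$ is within $C(\sqrt\epsilon\,\tau+\epsilon\sqrt\tau)\le C\epsilon\sqrt\tau$ of the constant $\tr(\Pi\eta^*(\Theta))$ in $L^2$.
\end{IEEEproof}

\section{Inserting the pilots one at a time}\label{app:interp}
Call $\kappa\ge1$ \emph{$\delta$-admissible} if a uniformly random set $\Jc$ of $\lceil K/\kappa\rceil$ pilots, independent of the $X_k$, satisfies
\begin{equation}\label{eq:adm}
\PP\Big(Z+\sum_{k\notin\Jc}X_kW_k^{-1}X_k\htp\succeq I/\kappa\Big)\ge1-\delta .
\end{equation}
Every $\kappa\ge\|Z^{-1}\|$ is $0$-admissible. In this appendix, $\nu$ may be any upper bound for $\max_k\|B_k\|$.

Call $F\succeq0$ a \emph{test matrix} if $\|F\|\le\nu$ and $\tr F\le L$. Fix a $1/4$-net of the unit sphere of $\CC^L$. For $u$ in this net, $F_{ku}=\eta_k(uu\htp)\preceq B_k$ is a test matrix, and every Hermitian $M$ satisfies
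\begin{equation}\label{eq:net}
\|\eta_k^*(M)\|\le2\max_u|\tr F_{ku}M| .
\end{equation}

\begin{prop}\label{prop:flow}
Let $\kappa$ be $\delta$-admissible, let $x\ge\log(2K)$, and suppose that $\theta=x\kappa\nu(1+\log\kappa)\le c$. Then every test matrix $F_0$ satisfies
\[
\PP\big(|\tr F_0(Q-I)|>C\theta\big)\le\delta+\exp(-x).
\]
\end{prop}
\begin{IEEEproof}
\emph{Step 1: the order.} Let $k_1,\dots,k_K$ be a uniformly random permutation of the pilots, independent of the $X_k$. For $0\le t\le K$ put $J_t=\{k_{t+1},\dots,k_K\}$ and
\[
\mu_t=\max\Big(\frac1\kappa,1-\frac tK\Big),\qquad \epsilon_t=\frac\nu{\mu_t},\qquad
H_t=Z+\sum_{k\in J_t}B_k+\sum_{k\notin J_t}X_kW_k^{-1}X_k\htp .
\]
Thus $H_0=I$, $H_K=Q^{-1}$, and $\epsilon_t$ increases from $\nu$ to $\kappa\nu$. We claim that
\begin{equation}\label{eq:order}
\sum_{k\in J_t}B_k\preceq2\mu_tI,\qquad H_t\succeq\frac{\mu_t}2I
\end{equation}
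for all $t$, except with probability $\delta+CK^3\exp(-c/(\kappa\nu))\le\delta+\frac12\exp(-x)$. The first bound follows from Lemma~\ref{lem:sets}, and so does the second when $1-t/K\ge1/\kappa$. For the other $t$, the set $J_t$ is contained in $J_{K-\lceil K/\kappa\rceil}$, and \eqref{eq:adm} applies.

\emph{Step 2: the process.} Let $\mathcal F$ consist of $F_0$ and all $F_{ku}$. We define $G_t$ recursively from $G_0=I$. Call time $t$ \emph{good} if, for all $s\le t$, the bounds \eqref{eq:order} hold at time $s$ and
\begin{equation}\label{eq:good}
|\tr F(G_s-I)|\le C_1x\epsilon_s\qquad\text{for all }F\in\mathcal F.
\end{equation}
The constant $C_1$ is chosen in Step~4. The bound on $\theta$ is chosen afterwards, so that $C_1\theta$ is small and no other constant depends on $C_1$.

If $t-1$ is not good, put $G_t=G_{t-1}$. If it is good, put $k=k_t$ and
\[
\Pi_t=(W_k+\eta_k^*(G_{t-1}))^{-1},\qquad G_t^{-1}=G_{t-1}^{-1}-\eta_k(\Pi_t)+X_kW_k^{-1}X_k\htp .
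\]
Step~3 shows that $G_t\succ0$. By \eqref{eq:norm}, \eqref{eq:net} and \eqref{eq:good}, $\|\Pi_t-I\|\le4C_1x\epsilon_{t-1}$.

At a good time $t$ we have $G_t^{-1}=H_t+D_t$, where $D_t=\sum_{s\le t}\eta_{k_s}(I-\Pi_s)$. Summation by parts and \eqref{eq:order} give
\[
\sum_{s\le t}\epsilon_{s-1}B_{k_s}\preceq\epsilon_0\sum_{k\in J_0}B_k+\sum_{s=1}^{t-1}(\epsilon_s-\epsilon_{s-1})\sum_{k\in J_s}B_k
\preceq2\nu\Big(1+\sum_{s=1}^{K}\Big(1-\frac{\mu_s}{\mu_{s-1}}\Big)\Big)I\preceq2\nu(1+\log\kappa)I .
\]
Therefore
\begin{equation}\label{eq:D}
\pm D_t\preceq(8C_1\theta/\kappa)I\preceq16C_1\theta H_t\preceq H_t/2 .
\end{equation}
It follows that, at good times,
\begin{equation}\label{eq:ward}
\|G_t\|\le4/\mu_t,\qquad \sum_{k\in J_t}B_k\preceq2G_t^{-1}.
\end{equation}

\emph{Step 3: one increment.} Suppose that $t-1$ is good, and condition on the past and on $k=k_t$. Write $G=G_{t-1}$, $\epsilon=\epsilon_{t-1}$, $B=B_k$, $X=X_k$ and $\bar B=\eta_k(\Pi_t)\preceq2B$. By \eqref{eq:ward}, $\|F^{1/2}GF^{1/2}\|\le4\epsilon$ for every test matrix $F$, including $B$. Hence $G'=(G^{-1}-\bar B)^{-1}$ exists, and $G\preceq G'\preceq(1+C\epsilon)G$.

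Write $\bar B=B^{1/2}MB^{1/2}$ with $\|M\|\le2$. Then $G'B^{1/2}=GB^{1/2}(I+MB^{1/2}G'B^{1/2})$, so $G'BG'\preceq4GBG$. With $P=(W_k+X\htp G'X)^{-1}$, the matrix inversion lemma gives
\[
G_t-G=G'\big(\bar B-\bar BG\bar B-XPX\htp\big)G'.
\]
Here $0\preceq\bar BG\bar B\preceq C\epsilon B$. Lemma~\ref{lem:one} applies to $G'$ with $C\epsilon$ in place of $\epsilon$, and its matrix $\Pi$ is within $C\epsilon$ of $\Pi_t$. For $F\in\mathcal F$, put $\xi_t=\tr F(G_t-G)$ and $\tau_k=\tr(FGB_kG)\le C\epsilon$. Parts (b) and (c) of the lemma give
\[
|\E[\xi_t\,|\,\text{past},k]|\le C\epsilon\tau_k,\qquad \E[\xi_t^2\,|\,\text{past},k]\le C\epsilon^2\tau_k .
\]
Also $|\xi_t|\le C\epsilon$, by \eqref{eq:rank} and $\tr FG\le L+1$.

Given the past, $k$ is uniform on $J_{t-1}$, and \eqref{eq:ward} gives $\sum_{k\in J_{t-1}}\tau_k\le2\tr FG\le C$. Consequently,
\[
|\E[\xi_t\,|\,\text{past}]|\le\frac{C\epsilon_{t-1}}{K-t+1},\qquad \E[\xi_t^2\,|\,\text{past}]\le\frac{C\epsilon_{t-1}^2}{K-t+1}.
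\]
These bounds also hold if $t-1$ is not good, since then $\xi_t=0$.

\emph{Step 4: conclusion.} We have $\sum_{r\le K}1/r\le Cx$. So $\tr F(G_t-I)$ is the sum of a drift of size at most $Cx\epsilon_t$ and a martingale. The martingale has increments at most $C\epsilon_t$ and total conditional variance at most $Cx\epsilon_t^2$. For large $C_1$, Freedman's inequality shows that \eqref{eq:good} fails for a given pair $(t,F)$ with probability at most $2\exp(-cC_1x)$. There are at most $CK^2$ pairs. For large $C_1$, time $K$ is therefore good except with probability $\delta+\exp(-x)$.

In that case \eqref{eq:D} gives $\pm(Q-G_K)\preceq16C_1\theta G_K$. Together with \eqref{eq:good}, this proves the claim.
\end{IEEEproof}

Let $\Delta_k=\|\eta_k^*(Q_k-I)\|$. The random set in \eqref{eq:adm} contains $k$ with probability at least $1/K$, so $\PP(\|Q_k\|>\kappa)\le K\delta$. By \eqref{eq:rank} and \eqref{eq:net}, the hypotheses of Proposition~\ref{prop:flow} thus imply
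\begin{equation}\label{eq:tail}
\PP\big(\|Q_k\|>\kappa\ \text{ or }\ \Delta_k>C\theta\big)\le C\big(K\delta+\exp(-x)\big).
\end{equation}

\section{Overloaded systems}
When $\kappa_1$ is large, the lower bound in \eqref{eq:adm} has to come from the interference.

\begin{lemma}\label{lem:over}
There is a constant $C_2$ with the following property. If $\kappa_1>2$ and $\nu\kappa_2\log^3(2K)\le c$, then $\kappa=C_2\kappa_2\log(2K)$ is $\delta$-admissible with $\delta\le CK^{-40}$.
\end{lemma}
\begin{IEEEproof}
Put $b=1/\kappa_2$, $\mu=2/\kappa$ and $s=32\mu/b$. We choose $C_2$ large and then $c$ small. In particular $s\le1/4$, and by \eqref{eq:nuK}, $bK$ is large and $\kappa\le1/\nu\le2K$.

Take uniformly random nested sets $\Jc\subset\Jc'$ of sizes $\lceil K/\kappa\rceil$ and $\lceil bK/8\rceil\le bK/6$. The set $\Kc=\Jc'\setminus\Jc$ is uniformly random, of size at least $bK/16$. By Lemma~\ref{lem:sets}, except with probability $CK^{-40}$,
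\begin{equation}\label{eq:batch}
\sum_{k\in\Jc'}B_k\preceq\frac b4I,\qquad Z+\sum_{k\in\Kc}B_k\succeq\frac b{32}I .
\end{equation}
Condition on such sets. Put $A=Z+\sum_{k\notin\Jc'}X_kW_k^{-1}X_k\htp$ and $G=(A+\mu I)^{-1}$.

\emph{Step 1: traces of $G$.} The matrix $G$ is the matrix $Q$ of the subsystem with noise $Z+\mu I$ and the pilots outside $\Jc'$. Let $\Ic'$ be its interference map and $T'$ its solution. Since $W_k+a\eta_k^*(I)=aI+(1-a)W_k$ and $W_k\succeq bI$,
\[
Z+\mu I+\Ic'(2I)\succeq\frac{1-b/4}{2-b}I\succeq\frac12I,\qquad
Z+\mu I+\Ic'(I/2)\preceq\Big(\mu+\frac2{1+b}\Big)I\preceq2I .
\]
Lemma~\ref{lem:comp} gives $I/2\preceq T'\preceq2I$. So, after normalization, the subsystem has $\|B_k\|\le4\nu$ and $\|Z^{-1}\|\le2/\mu=\kappa$. Apply Proposition~\ref{prop:flow} to it, with $x=41\log(2K)$ and the test matrices $T'^{1/2}B_kT'^{1/2}/2$. This is allowed, because $x\kappa\nu(1+\log\kappa)\le CC_2\nu\kappa_2\log^3(2K)$. Except with probability $K^{-40}$, we obtain $\tr B_kG\le C$ for all $k\in\Kc$, with $C$ independent of $C_2$. Condition on such a $G$.

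\emph{Step 2: adding the pilots in $\Kc$.} The matrices $M_k=sG^{1/2}X_kX_k\htp G^{1/2}$, $k\in\Kc$, are independent and nonnegative, and $\tr\E M_k\le Cs$. By \eqref{eq:batch}, $\sum_k\E M_k\preceq(sb/4\mu)I=8I$. Moreover $M_k^2\preceq(\tr M_k)M_k$, so Cauchy--Schwarz and Gaussian moment equivalence give $\E M_k^2\preceq Cs\,\E M_k$.

Apply \eqref{eq:bern} to $\E M_k-M_k$, with $a=\sigma^2=Cs$ and $d=K$. It gives $\sum_kM_k\succeq\sum_k\E M_k-I/4$, except with probability $CK\exp(-c/s)$. This is at most $CK^{-40}$ for large $C_2$. Since $W_k^{-1}\succeq sI$ and $A\succeq Z$, we conclude that
\[
A+\sum_{k\in\Kc}X_kW_k^{-1}X_k\htp\succeq A+s\sum_{k\in\Kc}B_k-\frac{A+\mu I}4
\succeq s\Big(Z+\sum_{k\in\Kc}B_k\Big)-\frac\mu4I\succeq\frac{3\mu}4I\succeq\frac I\kappa .
\]
This is \eqref{eq:adm}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:main}}
Let $\Gc_k=\{\|Q_k\|\le\kappa,\ \Delta_k\le1/2\}$. This event is independent of $X_k$. We write $\E_k$ for the expectation over $X_k$ alone.

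\begin{lemma}\label{lem:rate}
If $\kappa\nu\le c$ and $p=1-\PP(\Gc_k)\le1/2$, then
\[
|\E Y_{lk}|\le C\big(\kappa\nu+\E[\Delta_k1_{\Gc_k}]+K^2\sqrt p\big),\qquad
\E Y_{lk}^4\le C\big((\kappa\nu)^2+\E[\Delta_k^41_{\Gc_k}]+K^8\sqrt p\big).
\]
\end{lemma}
\begin{IEEEproof}
Write $Y=Y_{lk}=-\log\varphi$ with $\varphi=u\htp P_ku$. On $\Gc_k$, Lemma~\ref{lem:one}(a) applies with $G=Q_k$ and $\epsilon=\kappa\nu$. Conditionally on $Q_k$, it gives
\[
|\E_k\varphi-1|\le C(\kappa\nu+\Delta_k),\qquad \|\varphi-1\|_{L^8}\le C(\sqrt{\kappa\nu}+\Delta_k),\qquad \|1/\varphi\|_{L^8}\le C .
\]
The contribution of $\Gc_k$ is then bounded as claimed, because
\[
|\log\varphi-(\varphi-1)|\le(\varphi-1)^2/\varphi,\qquad |\log\varphi|\le|\varphi-1|(1+1/\varphi).
\]

Next, $1+\gamma_{lk}$ is the ratio of the determinants of the received covariance matrix with and without UT $(l,k)$. Both are positive polynomials of degree at most $2KL$ in Gaussian variables. By \eqref{eq:cw}, $\|Y-y_0\|_{L^8}\le CK^2$ for some constant $y_0$. Since $\E[Y^41_{\Gc_k}]\le C$ and $p\le1/2$, we have $|y_0|\le CK^2$. Hence $\|Y\|_{L^8}\le CK^2$, and Cauchy--Schwarz bounds the contribution of the complement of $\Gc_k$.
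\end{IEEEproof}

If $\kappa_1\le2\kappa_2$, take $\kappa=\kappa_1$ and $\delta=0$. Otherwise $\kappa_1>2$, and we take $\kappa$ and $\delta$ from Lemma~\ref{lem:over}. In both cases $\kappa\nu\le1$, so $\kappa\le2K$ by \eqref{eq:nuK}. Therefore
\[
\omega_0=\kappa\nu(1+\log\kappa)\log(2K)\le C\omega .
\]
The bound \eqref{eq:tail} holds for $\log(2K)\le x\le x_0=c\log(2K)/\omega_0$, and we choose $c$ so that $C\theta\le1/2$ in this range. For small $\omega_0$,
\[
K\delta+\exp(-x_0)\le C(\omega_0/K)^{16}.
\]
For the first term we used that $\omega_0\ge c/K$ whenever $\delta\ne0$, by \eqref{eq:nuK}. Thus $p\le C(\omega_0/K)^{16}$, and integrating \eqref{eq:tail} gives $\E[\Delta_k^41_{\Gc_k}]\le C\omega_0^4$. Lemma~\ref{lem:rate} completes the proof.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:sharp}}\label{app:sharp}
Here constants may also depend on $\kappa=\bar\kappa$. We have $\|Q\|\le\kappa$ and $\|Q_k\|\le\kappa$ surely. By \eqref{eq:tail} with $x=c/\nu$, each $\Gc_k$ fails with probability at most $C(\nu/K)^{16}$. So $\Gc=\bigcap_k\Gc_k$ fails with a probability $p'$ that satisfies $K\sqrt{p'}\le C\nu$. By Lemma~\ref{lem:rate}, it suffices to prove $\E\Delta_k^2\le C\nu^2$.

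\emph{Step 1: a sum rule.} On $\Gc_k$ put $M_k=\E_k[X_kP_kX_k\htp]$. Lemma~\ref{lem:one}(b) gives $0\preceq M_k\preceq CB_k$, and \eqref{eq:wood} gives $Q_k-\E_kQ=Q_kM_kQ_k$. For every vector $y$, therefore,
\[
|B_k^{1/2}(Q_k-\E_kQ)y|\le C\nu|B_k^{1/2}Q_ky|\le\tfrac12|B_k^{1/2}Q_ky| .
\]
By Jensen's inequality, $|B_k^{1/2}Q_ky|^2\le4\E_k|B_k^{1/2}Qy|^2$ on $\Gc_k$. Summing over $k$,
\begin{equation}\label{eq:sum}
\sum_k\E[1_{\Gc_k}Q_kB_kQ_k]\preceq4\E Q^2\preceq CI .
\end{equation}

\emph{Step 2: fluctuations.} Let $F$ be a test matrix. Apply the Efron--Stein inequality, using Lemma~\ref{lem:one}(c) on $\Gc_k$ and \eqref{eq:rank} elsewhere. With \eqref{eq:sum} this yields
\[
\Var\tr FQ\le C\nu^2\sum_k\E[1_{\Gc_k}\tr(FQ_kB_kQ_k)]+CK\nu^2p'\le C\nu^2 .
\]
Put $U=\E Q$. By \eqref{eq:net} and \eqref{eq:rank},
\begin{equation}\label{eq:fluct}
\|\eta_k^*(Q_k-U)\|_{L^2}\le C\nu .
\end{equation}
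Since $\PP(\Gc_k)\ge1/2$, it follows that $\|\eta_k^*(U-I)\|\le3/4$. Hence $V_k=(W_k+\eta_k^*(U))^{-1}\preceq4I$.

\emph{Step 3: the mean.} By \eqref{eq:wood}, $I=QZ+\sum_kQ_kX_kP_kX_k\htp$. Multiply by $1_\Gc$ and take expectations. Then remove the indicator from $I$ and $QZ$, and replace it by $1_{\Gc_k}$ in the $k$th summand. On $\Gc_k$, that summand has bounded second moments when tested against unit vectors, by Lemma~\ref{lem:one}(a). Cauchy--Schwarz therefore gives
\[
\Big\|I-UZ-\sum_k\E[1_{\Gc_k}Q_kM_k]\Big\|\le CK\sqrt{p'}\le C\nu .
\]
On $\Gc_k$, Lemma~\ref{lem:one}(b) shows that
\[
Q_kM_k-(\E_kQ)\eta_k(V_k)=Q_k\big(M_k-\eta_k(V_k)+M_kQ_k\eta_k(V_k)\big)=Q_kB_k^{1/2}\Lambda_kB_k^{1/2},
\]
where $\|\Lambda_k\|\le C(\nu+\|\eta_k^*(Q_k-U)\|)$. For unit vectors $y,y'$, Cauchy--Schwarz, \eqref{eq:fluct} and \eqref{eq:sum} give
\[
\sum_k\E\big[1_{\Gc_k}|y\htp Q_kB_k^{1/2}\Lambda_kB_k^{1/2}y'|\big]
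\le C\nu\Big(\sum_k\E\big[1_{\Gc_k}|B_k^{1/2}Q_ky|^2\big]\Big)^{1/2}\Big(\sum_k|B_k^{1/2}y'|^2\Big)^{1/2}\le C\nu .
\]
Removing the remaining indicators costs at most $CKp'$. Since $\sum_k\eta_k(V_k)=\Ic(U)$, we obtain $\|I-U(Z+\Ic(U))\|\le C\nu$.

As $\|Z+\Ic(U)\|\le5$ and $Z\succeq I/\kappa$, this implies $\pm(U^{-1}-Z-\Ic(U))\preceq C\nu Z$. Lemma~\ref{lem:comp} gives $\|U-I\|\le C\nu$. With \eqref{eq:fluct}, we get $\E\Delta_k^2\le C\nu^2$.\hfill$\blacksquare$

\section{Proofs of the corollaries}\label{app:cor}
We return to the original coordinates. Constants may now depend on all the fixed parameters, and $\asymp$ denotes two-sided bounds up to such constants.

\begin{IEEEproof}[Proof of Corollary~\ref{cor:all}]
Since $\Psi_k\preceq(\rho_\tau^{-1}I+R_{lk})^{-1}$, A1 gives
\[
R_{lk}-A_{lk}A_{lk}\htp\succeq R_{lk}(I+\rho_\tau R_{lk})^{-1}\succeq R_{lk}/(1+\rho_\tau\beta).
\]
As $S_k\preceq I$, we also have $B_k\preceq\sum_lA_{lk}A_{lk}\htp$. Hence
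\[
T^{-1}\preceq\rho^{-1}I+\sum_{l,k}R_{lk}\preceq(1+\rho_\tau\beta)Z,
\]
that is, $\kappa_1\le1+\rho_\tau\beta$. With A2 we get $Z\asymp T^{-1}\asymp K_\rho I$, and so $\nu\le C/K_\rho$. Also $\Psi_k\asymp I$.

Next, $B_k=\sum_{i=1}^LM_i\Psi_kM_i\htp$ for some matrices $M_i$ in the span of $R_{1k},\dots,R_{Lk}$. Therefore
\[
\|T^{1/2}B_kT^{1/2}\|\le\frac C{K_\rho}\sum_i\|M_i\|^2\le\frac C{N_0K_\rho}\sum_i\|M_i\|_F^2\le\frac C{N_0}\tr(TB_k)\le\frac{CL}{N_0}.
\]
So $\nu\le C/\max(K,N_0)$, and Theorem~\ref{th:sharp} gives the first claim. The second follows from
\[
1+\bar\gamma_{lk}=\min_{u_l=1}u\htp S_k^{-1}u=\min_{u_l=1}\Big(|u|^2+\Big\|T^{1/2}\sum_iu_iR_{ik}\Psi_k^{1/2}\Big\|_F^2\Big)\asymp d_{lk}.
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:single}]
As in \cite{cm}, we recover a derivative from finite differences. Put $f=\log(1+\Gamma)$ and $\bar f=\log(1+\bar\Gamma)$ on $[0,1]$. We have $Z_0\asymp NI$. Also $Z\preceq Z'\preceq CNI$, so $Z'\asymp NI$. The system defining $\Gamma(s)$ thus has $\kappa_1\le C$ and $\nu\le C/N$. By Theorem~\ref{th:sharp}, uniformly in $s$,
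\begin{equation}\label{eq:fs}
|\E f(s)-\bar f(s)|\le C/N,\qquad \|f(s)-\bar f(s)\|_{L^4}\le C/\sqrt N .
\end{equation}

Let $\Lambda=\|Z_0^{-1}\|\,\|Z'+\sum_{l,k}g_{lk}g_{lk}\htp\|$. By the standard norm bound for matrices with independent Gaussian columns, applied to each $l$, all moments of $\Lambda$ are bounded. Differentiating the inverse gives $|\Gamma^{(q)}|\le q!\,\Lambda^q\Gamma$, and hence $|f^{(q)}|\le C_q\Lambda^q$ for $q\ge1$.

To bound the derivatives of $\bar f$, enlarge the system. Replace the noise matrix by its Kronecker product with $I_n$, and each coefficient matrix in \eqref{eq:X} by its Kronecker product with $I_n/\sqrt n$. Then take $n$ independent copies of each pilot. This leaves $\bar f$ and $\kappa_1$ unchanged and divides $\nu$ by $n$. So $\E f\to\bar f$ as $n\to\infty$, by Theorem~\ref{th:sharp}. The moment bounds on $f^{(q)}$ are uniform in $n$, so $\bar f$ is smooth and $|\bar f^{(q)}|\le C_q$.

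Take a one-sided difference formula of order $q\ge1/\zeta$, with step $N^{-\zeta}$. Then \eqref{eq:fs} gives
\begin{equation}\label{eq:fd}
|\E f'(0)-\bar f'(0)|\le CN^{-1+\zeta},\qquad \|f'(0)-\bar f'(0)\|_{L^4}\le CN^{-1/2+\zeta}.
\end{equation}
In the same way, $f(0)$ and $f'(0)$ converge in probability to $\bar f(0)$ and $\bar f'(0)$ in the enlarged systems.

Cauchy--Schwarz gives $\gamma^{\rm S}\le g_{jm}\htp Z'^{-1}g_{jm}$, whose moments are bounded. The corresponding bound holds in the enlarged systems, and passing to the limit gives $\bar\Gamma(0)^2\le C|\bar\Gamma'(0)|$. Let $T_0$ solve \eqref{eq:mde} for $s=0$. Then $T_0\asymp I/N$, and $\bar\Gamma(0)=\tr(T_0R_{jm}\Psi_mR_{jm})\asymp1$ because $\tr R_{jm}\ge\alpha N$. Hence $|\bar f'(0)|\ge c$.

It follows that $\log(1+\gamma^{\rm S})$, as a function of $(f(0),f'(0))$, has bounded first and second derivatives in a fixed neighborhood of $(\bar f(0),\bar f'(0))$. By \eqref{eq:fs} and \eqref{eq:fd}, any such neighborhood is left with probability $O(N^{-2+4\zeta})$. For small $\zeta$ this is summable, which gives almost sure convergence. Taylor's formula inside the neighborhood and Cauchy--Schwarz outside it bound the error in the rate by $O(N^{-1+2\zeta})$. Since $\zeta$ is arbitrary, the proof is complete.
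\end{IEEEproof}

\end{document}
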